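\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[margin=2.5cm]{geometry}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\wD}{\widetilde D}
\newcommand{\wC}{\widetilde C}
\newcommand{\wZ}{\widetilde Z}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{rema}[lemm]{Remark}
\newtheorem{qu}[lemm]{Question}

\begin{document}
\title{Irregular surfaces, hyperelliptic curves, and the Brill--Noether range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider irreducible curves of positive self-intersection and arithmetic genus smaller than $2q-1$ on surfaces of irregularity $q$. For every $q\geq 4$ we construct a surface with ample canonical class containing a smooth ample curve of genus $2q-2$. We show that no arithmetic genus strictly between $q$ and $2q-2$ occurs on a surface birational to a finite quotient of a product of two curves of genus at least two. We also describe the extremal curves on surfaces with two irrational pencils.
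\end{abstract}
\maketitle

\section{Introduction}

Xiao showed in \cite{X} that if an irreducible curve $C$ moves in a linear pencil on a complex surface $S$ of maximal Albanese dimension and irregularity $q$, then $p_a(C)\geq 2q-1$ (see \cite[Section 4]{MPP2} for this formulation). Under the sole hypothesis $C^2>0$, the general bound is $p_a(C)\geq q$. Mendes Lopes, Pardini and Pirola classified in \cite{MPP1} the surfaces of general type on which this last bound is attained.

The remaining values
$$q<p_a(C)<2q-1$$
form the \emph{Brill--Noether range}, which is non-empty when $q\geq 3$. The same authors asked whether a curve with $C^2>0$ can have its genus in this range (\cite[Question 8.6]{MPP2}). Albano and Pirola \cite{AP} found the first examples, and S\'aez \cite{S} found further ones. All of these are curves of bidegree $(2,2)$ and arithmetic genus $2q-2$ on a self-product $D\times D$. Such curves exist only for $q=4$ and $q=6$ (see Lemma \ref{dihedral}). To our knowledge no irreducible example of general type was known for any other $q$, so that the Brill--Noether range might have contained no irreducible curve once $q$ is large.

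In this article we show that it contains one for every $q\geq 3$.

\begin{theo}\label{existence}
Let $q\geq 3$ and $0\leq\delta\leq q-2$. There exist a smooth projective surface $S$ of maximal Albanese dimension and irregularity $q$, and an irreducible ample curve $C\subset S$, such that
\begin{itemize}
\item[(1)] $C^2=2$ and $p_a(C)=2q-2$;
\item[(2)] $C$ has exactly $\delta$ nodes and no other singularity;
\item[(3)] $K_S$ is ample if $q\geq 4$.
\end{itemize}
\end{theo}

Thus $C$ can be taken smooth, and every \emph{geometric} genus from $q$ to $2q-2$ occurs. The surfaces of Theorem \ref{existence}, like those of \cite{AP} and \cite{S}, are quotients of products of curves. In this class the arithmetic genus cannot be lowered.

\begin{theo}\label{gap}
Let $S$ be a smooth projective surface of irregularity $q$ which is birational to $(X_1\times X_2)/G$, where $X_1$ and $X_2$ are smooth projective curves of genus at least $2$ and $G$ is a finite group of automorphisms of $X_1\times X_2$. If $C\subset S$ is an irreducible curve with $C^2>0$, then $p_a(C)=q$ or $p_a(C)\geq 2q-2$.
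\end{theo}

Here $G$ may have fixed points and may exchange the two factors. The next result says that, in the presence of two pencils of genus at least $2$, our construction is forced except in the small genera already met in \cite{AP} and \cite{S}.

\begin{theo}\label{pencils}
Let $f\colon S\to D_1\times D_2$ be a surjective morphism from a smooth projective surface, where $D_i$ is a smooth projective curve of genus $g_i\geq 1$. Let $C\subset S$ be an irreducible curve with $C^2>0$.
\begin{itemize}
\item[(1)] We have $p_a(C)\geq 2(g_1+g_2)-2$, and equality implies $C^2\leq 2$.
\item[(2)] Assume that equality holds and that $g_1,g_2\geq 2$. Then either $D_1\simeq D_2$ has genus $2$ or $3$, or there is a standard pair $(S_0,C_0)$ over $D_1\times D_2$ (Definition \ref{standard}) such that $f$ factors through a morphism $\pi\colon S\to S_0$ mapping $C$ isomorphically onto $C_0$. In the second case $(\deg\pi)\, C^2\leq 2$; in particular $\pi$ is birational if $C^2=2$.
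\end{itemize}
\end{theo}

The construction starts with two hyperelliptic curves sharing three branch points. Their fibre product $\Gamma$ over $\PP^1$ has self-intersection $8$ and a node over each of these points. We separate the branches of the three nodes on an \'etale cover of degree $4$ of the product. This lowers the arithmetic genus by $3$ and the self-intersection by $6$, and leaves the irregularity unchanged. For two elliptic curves this is the classical gluing along the $2$-torsion, which produces a curve of genus $2$ in its Jacobian (see \cite{FK}).

The proof of Theorem \ref{pencils} uses the dihedral group acting on a curve of bidegree $(2,2)$, as in \cite{E}, \cite{AP} and \cite{S}, together with a simple case of Nori's weak Lefschetz theorem \cite{N}.

We do not settle whether the gap of Theorem \ref{gap} holds on all irregular surfaces. This and two related questions are stated at the end of Section \ref{sec-quotients}.

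\section{Notations and preliminaries}

We work over $\mathbb{C}$. Surfaces are smooth, projective and connected, unless they are written as quotients. Irreducible curves are reduced.

\subsection{Curves with positive self-intersection}
An irreducible curve $C\subset S$ with $C^2>0$ is nef and big. Hence $H^1(S,\mathcal{O}_S(-C))=0$, and $p_a(C)\geq q(S)$. By the Hodge index theorem, $C$ is not contracted by any non-constant morphism from $S$ to a projective variety.

\begin{lemm}\label{big}
Let $\pi\colon S\to T$ be a surjective morphism of surfaces and let $C\subset S$ be an irreducible curve with $C^2>0$.
\begin{itemize}
\item[(1)] $K_S\cdot C\geq K_T\cdot\pi_*C$.
\item[(2)] $(\pi_*C)^2\geq(\deg\pi)\,C^2$.
\item[(3)] If $T'\to T$ is a finite \'etale cover, then every lifting $C\to T'$ of $\pi|_C$ extends to a lifting $S\to T'$ of $\pi$.
\end{itemize}
\end{lemm}

\begin{proof}
The divisor $K_S-\pi^*K_T$ is effective and $C$ is nef, which gives $(1)$.

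For $(2)$, put $M=\pi^*\pi_*C$ and $x=(\pi_*C)^2$. Then $M\cdot C=x$ and $M^2=(\deg\pi)x$. Since $M-C$ is effective, $x\geq C^2>0$. The Hodge index theorem gives $x^2\geq(\deg\pi)\,x\,C^2$.

For $(3)$, the given lifting is a section over $C$ of the \'etale cover $S\times_TT'\to S$. Let $C'$ be its image, let $S'$ be the connected component of $S\times_TT'$ containing $C'$, and let $p\colon S'\to S$ be the projection. A section of a finite \'etale cover is an open and closed immersion, so $p^*C=C'+C''$ with $C''$ disjoint from $C'$. We get
$$C'^2=C'\cdot p^*C=C^2>0,\qquad C''^2=C''\cdot p^*C=(\deg p-1)\,C^2 .$$
As $C'\cdot C''=0$, the Hodge index theorem gives $C''^2\leq 0$. Hence $p$ is an isomorphism, and $S\simeq S'\to T'$ is the required lifting.
\end{proof}

\subsection{Correspondences}
Let $D_1$ and $D_2$ be smooth projective curves and let $Z$ be a divisor on $D_1\times D_2$ of degree $d_i$ over $D_i$. It induces a morphism of Hodge structures $u\colon H^1(D_1,\mathbb{Z})\to H^1(D_2,\mathbb{Z})$, whose adjoint for the intersection forms is denoted by $u^t$. The K\"unneth decomposition gives the classical formula
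\begin{equation}\label{square}
Z^2=2d_1d_2-\tr(u^tu).
\end{equation}
If $D_1=D_2$ and $\Delta$ is the diagonal, the Lefschetz formula reads
\begin{equation}\label{lefschetz}
Z\cdot\Delta=d_1+d_2-\tr u .
\end{equation}

We will also use the following consequence of the Chevalley--Weil formula. Let $Y\to\PP^1$ be a connected Galois cover with group $G$, and let $I_x\subset G$ be an inertia group over $x\in\PP^1$. A non-trivial irreducible representation $\rho$ of $G$ occurs in $H^1(Y,\mathbb{C})$ with multiplicity
\begin{equation}\label{CW}
m(\rho)=-2\dim\rho+\sum_{x\in\PP^1}\bigl(\dim\rho-\dim\rho^{I_x}\bigr).
\end{equation}

The character computation in the next proof is of the kind made by Ellenberg in \cite{E}; compare also \cite{AP} and \cite{S}.

\begin{lemm}\label{dihedral}
Let $D_1$ and $D_2$ have genera $g_1,g_2\geq 2$. Let $\Gamma\subset D_1\times D_2$ be an irreducible curve of degree $2$ over each factor, with $\Gamma^2>0$. Then one of the following holds:
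\begin{itemize}
\item[(a)] there are double covers $h_i\colon D_i\to\PP^1$ such that $\Gamma=D_1\times_{\PP^1}D_2$, and then $p_a(\Gamma)=2(g_1+g_2)+1$;
\item[(b)] $D_1\simeq D_2$ has genus $2$ or $3$.
\end{itemize}
\end{lemm}

\begin{proof}
Let $Y$ be the normalization of $\Gamma$, let $p_i\colon Y\to D_i$ be the two double covers, and let $\sigma_i$ be their involutions. These are distinct, because $(p_1,p_2)$ is birational onto its image. Since $g(Y)\geq 2$, they generate a finite dihedral group $G$, of order $2n$ with $n\geq 2$.

We have $u=p_{2*}p_1^*$ and $p_i^*p_{i*}=1+\sigma_i$. By (\ref{square}),
$$\Gamma^2=8-\tau,\qquad \tau:=\tr\bigl((1+\sigma_1)(1+\sigma_2)\mid H^1(Y,\mathbb{C})\bigr).$$
The number $K_{D_1\times D_2}\cdot\Gamma=4(g_1+g_2-2)$ is even, so $\Gamma^2$ is even by adjunction. Hence $\tau\leq 6$.

The trace of $(1+\sigma_1)(1+\sigma_2)$ is $4$ on the trivial representation and $0$ on the other representations of dimension one. It is $2+2\cos(2\pi j/n)>0$ on the two-dimensional representation $\rho_j$, $0<j<n/2$, on which $\sigma_1\sigma_2$ is a rotation of angle $2\pi j/n$. The trivial representation has multiplicity $2g(Y/G)$, so $\tau\leq 6$ forces $Y/G\simeq\PP^1$.

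If $n=2$, the maps $h_i\colon D_i=Y/\langle\sigma_i\rangle\to Y/G$ are double covers. Their fibre product is a divisor which contains $\Gamma$ and is finite of degree $2$ over $D_1$, so it is equal to $\Gamma$. Here $\Gamma^2=8$, and adjunction gives (a).

Assume now that $n\geq 3$. Let $r$ be the number of branch points of $Y\to\PP^1$ whose inertia group is generated by a reflection, and let $s$ be the number of the other branch points. The double cover $Y/\langle\sigma_1\sigma_2\rangle\to\PP^1$ has exactly $r$ branch points, so $r$ is even and positive. If $j$ is prime to $n$, then $\rho_j$ is faithful and (\ref{CW}) gives
$$m(\rho_j)=m:=r+2s-4 .$$
If $m\leq 0$, then $(r,s)$ is $(2,0)$, $(2,1)$ or $(4,0)$, and the Riemann--Hurwitz formula gives $g(Y)\leq 1$. Hence $m$ is even and at least $2$. Adding the contributions of these $\rho_j$ to $\tau$, we obtain
$$m\,\bigl(\varphi(n)+\mu(n)\bigr)\leq 6,$$
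where $\varphi$ and $\mu$ are the Euler and M\"obius functions. Thus $n=3,4,5$ or $6$, and $\varphi(n)+\mu(n)$ is respectively $1,2,3$ or $3$.

If $n=3$ or $5$, the involutions $\sigma_1$ and $\sigma_2$ are conjugate, so $D_1\simeq D_2$. Moreover $2g_1=\sum_jm(\rho_j)$. This is $m\leq 6$ for $n=3$, and $2m=4$ for $n=5$. We are in case (b).

If $n=4$ or $6$, then $m=2$ and $\rho_1$ is the only two-dimensional representation occurring in $H^1(Y,\mathbb{C})$; for $n=6$ this is because $\rho_1$ already contributes $6$ to $\tau$. Let $\epsilon_i$ be the non-trivial character with $\epsilon_i(\sigma_i)=1$. Then $2g_i=2+m(\epsilon_i)$. On any reflection exactly one of $\epsilon_1$ and $\epsilon_2$ is non-trivial, so (\ref{CW}) gives $m(\epsilon_1)+m(\epsilon_2)\leq r+2s-4=2$. Hence $g_1+g_2\leq 3$, a contradiction.
\end{proof}

\section{\'Etale covers of products of hyperelliptic curves}

This section contains the construction and the proof of Theorem \ref{existence}.

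Let $V\simeq(\mathbb{Z}/2\mathbb{Z})^2$ act on $\PP^1$ by $z\mapsto\pm z^{\pm1}$. The quotient map is
$$\psi\colon\PP^1\to\PP^1,\qquad t=\psi(z)=z^2+z^{-2},$$
and its branch locus is $\Sigma=\{2,-2,\infty\}$.

For $i=1,2$, fix an integer $g_i\geq 1$ and a set $B_i\subset\PP^1\setminus\Sigma$ of $2g_i-1$ points. We assume that $B_1\neq B_2$. Put $P_i(t)=\prod_{b\in B_i}(t-b)$. Let $h_i\colon D_i\to\PP^1$ be the double cover branched over $\Sigma\cup B_i$, so that $D_i$ is the smooth projective curve of genus $g_i$ given by
$$y^2=(t^2-4)P_i(t).$$

Let $\wD_i$ be the normalization of the fibre product of $h_i$ and $\psi$. Since $\psi(z)^2-4=(z^2-z^{-2})^2$, the projection $k_i\colon\wD_i\to\PP^1$ to the $z$-line is the double cover
$$w^2=P_i(\psi(z)).$$
It is branched exactly over the $4(2g_i-1)$ points of $\psi^{-1}(B_i)$. Hence $\wD_i$ is connected and
$$2g(\wD_i)-2=8g_i-8=4(2g_i-2).$$
By construction $V$ acts on $\wD_i$ with quotient $D_i$, and $k_i$ is $V$-equivariant. The last formula and the Riemann--Hurwitz formula show that this action is free.

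\begin{defi}\label{standard}
Let $V$ act diagonally on $\wD_1\times\wD_2$, and let $\wC$ be the $V$-invariant divisor $(k_1\times k_2)^*\Delta_{\PP^1}$. We call
$$S_0=(\wD_1\times\wD_2)/V,\qquad C_0=\wC/V$$
a \emph{standard pair} over $D_1\times D_2$. We denote by $e\colon S_0\to D_1\times D_2$ the natural \'etale cover of degree $4$.
\end{defi}

\begin{prop}\label{invariants}
Let $(S_0,C_0)$ be a standard pair and let $\delta=|B_1\cap B_2|$.
\begin{itemize}
\item[(1)] $S_0$ is a smooth surface of maximal Albanese dimension with $q(S_0)=g_1+g_2$. If $g_1,g_2\geq 2$, then $K_{S_0}$ is ample.
\item[(2)] $C_0$ is an irreducible ample curve whose singularities are exactly $\delta$ nodes.
\item[(3)] $C_0^2=2$ and $p_a(C_0)=2(g_1+g_2)-2$.
\item[(4)] The curve $\Gamma=D_1\times_{\PP^1}D_2$ is irreducible and nodal, and $e\colon C_0\to\Gamma$ is its partial normalization at the three nodes lying over $\Sigma$.
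\end{itemize}
\end{prop}

\begin{proof}
The action of $V$ is free, so $S_0$ is smooth and
$$H^0(\Omega^1_{S_0})=H^0(\omega_{\wD_1})^V\oplus H^0(\omega_{\wD_2})^V=H^0(\omega_{D_1})\oplus H^0(\omega_{D_2}).$$
The other assertions of $(1)$ hold because $e$ is finite and \'etale.

The divisor $\wC$ is ample, as it is the pull-back of an ample divisor by a finite morphism. It is the fibre product of $k_1$ and $k_2$. Over a point outside $\psi^{-1}(B_1\cap B_2)$ one of the $k_i$ is \'etale, so $\wC$ is smooth there. Over each of the $4\delta$ remaining points, $\wC$ has one point, with local equation $w_1^2=w_2^2$, that is, a node. The double covers $k_1$ and $k_2$ are connected and have different branch loci, because $B_1\neq B_2$. Their function fields are therefore linearly disjoint over $\mathbb{C}(z)$, and $\wC$ is irreducible. Since $V$ acts freely, we obtain $(2)$.

We have $\wC^2=4\Delta_{\PP^1}^2=8$. As $\wC$ has degree $2$ over each $\wD_i$,
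$$K_{\wD_1\times\wD_2}\cdot\wC=2(8g_1-8)+2(8g_2-8).$$
Dividing by $|V|=4$ gives $C_0^2=2$ and $K_{S_0}\cdot C_0=4(g_1+g_2)-8$. Then $(3)$ follows by adjunction.

The argument used for $\wC$ shows that $\Gamma$ is irreducible, with one node over each point of $\Sigma\cup(B_1\cap B_2)$ and no other singularity. The map $e$ sends $C_0$ to $\Gamma$. Both curves have degree $2$ over $D_1$, so $C_0\to\Gamma$ is finite and birational. A finite birational morphism from an irreducible curve to a nodal curve is the partial normalization at a subset of the nodes, since each node has $\delta$-invariant one. The nodes of $C_0$ lie exactly over the points of $B_1\cap B_2$, which proves $(4)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
Take $g_1=\lfloor q/2\rfloor$ and $g_2=\lceil q/2\rceil$. If $q$ is even, then $|B_1|=|B_2|=q-1$. If $q$ is odd, then $|B_1|=q-2$ and $|B_2|=q$. In both cases, for every $0\leq\delta\leq q-2$ we can choose $B_1\neq B_2$ with $|B_1\cap B_2|=\delta$. We have $g_1,g_2\geq 2$ when $q\geq 4$, and Proposition \ref{invariants} applies.
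\end{proof}

\begin{rema}
The curve $\wC$ moves in a base point free linear system. For $q\geq 3$ the curve $C_0$ does not move linearly, by Xiao's inequality. Thus the hypothesis $h^0(\mathcal{O}_S(C))\geq 2$ in that inequality cannot be replaced by ampleness for any $q\geq 3$.
\end{rema}

\section{Surfaces with two irrational pencils}

We prove Theorem \ref{pencils}, starting with the inequality.

\begin{proof}[Proof of Theorem \ref{pencils} (1)]
Let $d_i\geq 1$ be the degree of $C$ over $D_i$. By adjunction and Lemma \ref{big} (1),
\begin{equation}\label{adjunction}
2p_a(C)-2\geq d_1(2g_1-2)+d_2(2g_2-2)+C^2 .
\end{equation}
If $d_i=1$, the map $C\to D_i$ is finite and birational onto a smooth curve, hence is an isomorphism. Then $p_a(C)=g_i$, which contradicts (\ref{adjunction}). So $d_1,d_2\geq 2$, and
$$p_a(C)\geq 2(g_1+g_2)-3+\tfrac12C^2 .$$
Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pencils} (2)]
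The left hand side of (\ref{adjunction}) is now $2(2g_1-2)+2(2g_2-2)+2$. Since $C^2\geq 1$ and $2g_i-2\geq 2$, we must have $d_1=d_2=2$.

Let $\Gamma=f(C)$. By Lemma \ref{big} (2), $\Gamma^2>0$. If $C\to\Gamma$ had degree $2$, then $\Gamma$ would be the graph of an isomorphism $D_1\to D_2$, whose self-intersection is $2-2g_1<0$. Hence $C\to\Gamma$ is birational and $\Gamma$ has degree $2$ over each factor.

We apply Lemma \ref{dihedral}. Case (b) is the first alternative of the theorem, so we may assume that $\Gamma=D_1\times_{\PP^1}D_2$ for two double covers $h_i\colon D_i\to\PP^1$. Their branch loci are different, because $\Gamma$ is irreducible. The singularities of $\Gamma$ are nodes, one over each common branch point. We have
$$p_a(\Gamma)-p_a(C)=3,$$
so $C$ is the partial normalization of $\Gamma$ at exactly three nodes. Choose the coordinate $t$ on $\PP^1$ so that these nodes lie over $\Sigma=\{2,-2,\infty\}$, and let $B_i$ be the set of the remaining branch points of $h_i$. These data define a standard pair $(S_0,C_0)$.

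By Proposition \ref{invariants} (4), the curves $C$ and $C_0$ are isomorphic over $\Gamma$. This isomorphism is a lifting of $f|_C$ to the \'etale cover $e\colon S_0\to D_1\times D_2$. By Lemma \ref{big} (3), it extends to a morphism $\pi\colon S\to S_0$ with $f=e\circ\pi$. Finally, Lemma \ref{big} (2) gives
$$(\deg\pi)\,C^2\leq(\pi_*C)^2=C_0^2=2 .\qedhere$$
\end{proof}

\section{Quotients of products of curves}\label{sec-quotients}

To treat groups which exchange the two factors, we need the counterpart of Theorem \ref{pencils} (1) for a symmetric square. Curves of degree two lying on the symmetric square itself were studied in detail in \cite{S}.

\begin{prop}\label{symmetric}
Let $B$ be a smooth projective curve of genus $b\geq 4$, and let $S\dashrightarrow B^{(2)}$ be a dominant rational map from a surface. If $C\subset S$ is an irreducible curve with $C^2>0$, then $p_a(C)=b$ or $p_a(C)\geq 2b-2$.
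\end{prop}

\begin{proof}
Let $\beta\colon S'\to S$ be a birational morphism of surfaces such that the induced map $\pi\colon S'\to B^{(2)}$ is a morphism. If $B$ is not hyperelliptic, then $B^{(2)}$ embeds in the Jacobian $JB$, and we take $S'=S$.

Put $Z=\pi_*\beta^*C$. This is an effective divisor, and it is nef by the projection formula. Since $\beta^*C$ is nef and $K_{S'}-\pi^*K_{B^{(2)}}$ is effective,
$$2p_a(C)-2>K_S\cdot C=K_{S'}\cdot\beta^*C\geq K_{B^{(2)}}\cdot Z .$$
It is therefore enough to show that $C\simeq B$ or that
\begin{equation}\label{goal}
K_{B^{(2)}}\cdot Z\geq 4b-8 .
\end{equation}

The composition $a\colon S\to JB$ is a non-constant morphism, so it does not contract $C$. Hence $\pi$ does not contract the strict transform $C'$ of $C$, and $0\neq\pi_*C'\leq Z$. Let $\nu\colon B\times B\to B^{(2)}$ be the quotient map and let $\wZ=\nu^*Z$. This is a symmetric nef divisor, of some degree $k\geq 1$ over each factor. Recall that $\nu^*K_{B^{(2)}}=K_{B\times B}-\Delta$.

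\smallskip
\emph{Case 1: $k=1$.} The graph of an automorphism of $B$ is not nef, so $\wZ$ is the sum of a fibre of each projection. Thus $Z=p+B$ for some $p\in B$, and $\pi_*C'=Z$. Then $a$ maps $C$ birationally onto a smooth curve isomorphic to $B$, and $C\simeq B$.

\smallskip
\emph{Case 2: $k\geq 2$ and $B$ is hyperelliptic.} Let $H_i$ be the pull-back of the $g^1_2$ by the $i$-th projection, and let $\Delta^-$ be the graph of the hyperelliptic involution. Then $H_1+H_2\sim\Delta+\Delta^-$, so
$$K_{B\times B}-\Delta\sim(b-2)(H_1+H_2)+\Delta^- .$$
Since $\wZ$ is nef and $H_i\cdot\wZ=2k$, we get $K_{B^{(2)}}\cdot Z\geq(2b-4)k$, which implies (\ref{goal}).

\smallskip
\emph{Case 3: $k\geq 2$ and $B$ is not hyperelliptic.} By Lemma \ref{big} (2), $Z^2\geq 1$, so $\wZ^2\geq 2$. The endomorphism $u$ of $H^1(B,\mathbb{Z})$ induced by $\wZ$ satisfies $u^t=u$. It is therefore diagonalizable on $H^{1,0}(B)$ with real eigenvalues $\lambda_1,\ldots,\lambda_b$, and it has the same eigenvalues on $H^{0,1}(B)$. Formulas (\ref{square}) and (\ref{lefschetz}) give
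$$\sum_j\lambda_j^2\leq k^2-1,\qquad K_{B^{(2)}}\cdot Z=k(2b-3)+\sum_j\lambda_j .$$

If $k\geq 3$, the Cauchy--Schwarz inequality gives
$$K_{B^{(2)}}\cdot Z\geq k(2b-3-\sqrt b)\geq 6b-9-3\sqrt b\geq 4b-8,$$
where we have used $b\geq 4$.

Assume that $k=2$ and that (\ref{goal}) fails. Then $\sum\lambda_j\leq-3$ and $\sum\lambda_j^2\leq 3$. Let $\ell$ be the number of non-zero $\lambda_j$. The product of their squares is, up to sign, the lowest non-zero coefficient of the characteristic polynomial of $u$, so it is at least $1$. The inequality of arithmetic and geometric means gives $\ell\leq\sum\lambda_j^2\leq 3$. Hence
$$9\leq\Bigl(\sum\lambda_j\Bigr)^2\leq\ell\sum\lambda_j^2\leq 9 .$$
It follows that $\ell=3$ and that the non-zero $\lambda_j$ are all equal to $-1$. So $-u$ is a self-adjoint idempotent of the integral Hodge structure $H^1(B,\mathbb{Z})$, of rank $6<2b$. It splits $JB$ as a non-trivial product of principally polarized abelian varieties. This contradicts the irreducibility of the theta divisor.
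\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
We know that $p_a(C)\geq q$, and there is no integer strictly between $q$ and $2q-2$ when $q\leq 3$. So we assume that $q\geq 4$. Quotient singularities are rational, so $q=\dim H^1(\mathcal{O}_{X_1\times X_2})^G$.

Every automorphism of $X_1\times X_2$ preserves or exchanges the two projections (see \cite[Section 3]{C}). Let $G^0=G\cap(\Aut X_1\times\Aut X_2)$, let $D_i$ be the quotient of $X_i$ by the image of $G^0$, and let $g_i$ be its genus. Then
$$H^1(\mathcal{O}_{X_1\times X_2})^{G^0}=H^1(\mathcal{O}_{D_1})\oplus H^1(\mathcal{O}_{D_2}).$$

Suppose first that $G=G^0$, so that $q=g_1+g_2$. If $g_1,g_2\geq 1$, the dominant map $S\dashrightarrow D_1\times D_2$ is a morphism, and Theorem \ref{pencils} (1) gives $p_a(C)\geq 2q-2$. If instead $g_2=0$, say, we have a surjective morphism $S\to D_1$ with $g_1=q$. Either $C$ has degree $1$ over $D_1$ and $p_a(C)=q$, or $p_a(C)\geq 2q-1$ by the Riemann--Hurwitz formula.

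Suppose now that $G\neq G^0$. Then $G/G^0$ acts on $D_1\times D_2$ by an involution exchanging the factors. This identifies $D_1$ and $D_2$ with a single curve $B$, and the quotient is $B^{(2)}$. We obtain $q=g(B)$ and a dominant map $S\dashrightarrow B^{(2)}$. We conclude by Proposition \ref{symmetric}.
\end{proof}

\begin{rema}
Theorem \ref{gap} fails for reducible curves. Let $D$ have genus $q-2\geq 3$ and let $F$ have genus $2$. On $D\times F$, the union of one fibre isomorphic to $D$ and two fibres isomorphic to $F$ is ample, of arithmetic genus $q+2<2q-2$.
\end{rema}

The following questions are left open.

\begin{qu}
Consider irreducible curves $C$ with $C^2>0$ on surfaces $S$ of general type and irregularity $q$.
\begin{itemize}
\item[(1)] Can one have $q<p_a(C)<2q-2$?
\item[(2)] Can one have $q<p_a(C)<2q-1$ when $S$ has no irrational pencil?
\item[(3)] Can one have $q=3$ and $p_a(C)=4$? Our examples with these invariants lie on surfaces of Kodaira dimension one.
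\end{itemize}
\end{qu}

\end{document}
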